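\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\A}{\mathsf{A}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Excess entropy production and large deviation functionals far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the large deviation functional of the density in a non-linear diffusive system driven by reservoirs and by a bulk field. Formal expansions in the average current have expressed its deviation from local equilibrium through the excess entropy production along an explicit process. We prove that this expression stays valid arbitrarily far from equilibrium for fluctuations of short wavelength, whatever their amplitude. In any dimension and for every profile, the expression is an upper bound. Its size is governed by the $H^{-1}$ norm of the fluctuation, while its error is governed by a strictly weaker norm. We deduce an explicit formula for rapidly oscillating profiles at any drive. Near equilibrium, we prove that the error is of fourth order in the current, and we determine the fourth order term.
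\end{abstract}

\section{Introduction}

In equilibrium, Einstein's formula gives the probability of a macroscopic density profile in terms of the free energy. In a steady state that carries a current, the free energy is replaced by a large deviation functional $I$, which is in general non-local because of long range correlations \cite{Spohn}. One writes $I=F+N$, where $F$ is the local equilibrium part. The problem is to compute $N$ and to relate it to a measurable quantity.

One approach is exact solution. The macroscopic fluctuation theory represents $I$ as a minimal action \cite{BDGJL,MFT}. Closed formulas with $N\neq0$ are known for one-dimensional systems with constant diffusivity and quadratic conductivity \cite{DLS,BDGJL,BGL,SS}. For other systems little is known at strong drive, and $I$ need not even be differentiable \cite{BKP}.

The other approach is perturbation theory. Sasa \cite{Sasa} found in one dimension that $N=N_0+O(\bar J^3)$. Here $\bar J$ is the average current, and $N_0$ is the excess entropy absorbed during an explicit process that creates the fluctuation. This is a hydrodynamic counterpart of the representations of steady distributions in \cite{KN,MN}. Bodineau and Derrida \cite{BD} obtained the same functional in any dimension, claimed an error $O(\bar J^4)$, and asked about higher orders and bulk fields. Saha and Sadhu \cite{SS} calculated the leading order in the difference of the reservoir densities at a fixed bulk field. A general scheme for such expansions is given in \cite{BGN}. The derivations in \cite{Sasa,BD,SS} follow one solution of the Euler--Lagrange equations without proving that it is the minimizer, and all of them require a weak boundary drive.

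In this paper, we show that the drive does not have to be weak. For every drive and every profile $\hat\rho$ we prove
\begin{equation}
0\le N_0(\hat\rho)-N(\hat\rho)\le C\kappa^2\|\hat\rho-\bar\rho\|_{H^{-1-\gamma}}^2 .
\label{intro}
\end{equation}
Here $\bar\rho$ is the steady profile, $\gamma>0$ is explicit, and $\kappa$ is of order $\bar J^2$ when there is no bulk field. The natural size of $N_0$ is $\kappa\|\hat\rho-\bar\rho\|_{H^{-1}}^2$. The relative error is therefore small if either the current or the wavelength of the fluctuation is small. That formulas of this type may survive at strong drive was observed in a different setting in \cite{ME}. To our knowledge, no estimate like (\ref{intro}) has been obtained for large deviation functionals.

Section \ref{pre} defines the model and the functional $N_0$. In Sec.~\ref{var}, we write $N$ as a minimization problem and prove the stability estimates that we need. In Sec.~\ref{per}, we prove (\ref{intro}) and apply it to short wavelengths and to small currents. Some remarks are collected in Sec.~\ref{rem}.

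\section{Preliminaries}\label{pre}

\subsection{Model}

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded domain with smooth boundary. In a system of linear size $L$ at unit temperature, the density obeys $\partial_t\rho+\nabla\cdot j=0$. The current $j$ is the sum of a white noise of intensity $2L^{-d}\sigma(\rho)$ and of
\[
J(\rho)=-\nabla\Gamma(\rho)+\sigma(\rho)E,\qquad \Gamma'=D .
\]
The field $E(x)$ is smooth, and reservoirs fix the density on $\partial\Omega$. The density takes values in an interval $U$. The diffusivity $D$ and the conductivity $\sigma$ are smooth and bounded on $U$, with bounded derivatives, and $0<D_-\le D\le D_+$. We allow two cases:
\begin{itemize}
\item[(i)] $U=\mathbb R$ and $\inf\sigma>0$;
\item[(ii)] $U=[0,1]$, $\sigma(0)=\sigma(1)=0$, and $\inf\sigma(\rho)/[\rho(1-\rho)]>0$.
\end{itemize}
Case (ii) is that of lattice gases. We assume that there is a steady profile $\bar\rho$, smooth on $\overline\Omega$, with $\sigma(\bar\rho)>0$. Its current $\bar J=J(\bar\rho)$ is divergence free. The free energy density satisfies $f''=D/\sigma$. The chemical potential and the thermodynamic force are
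\[
\mu=f'(\bar\rho),\qquad X=\bar J/\sigma(\bar\rho)=E-\nabla\mu .
\]

\subsection{Notation}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\nn{\cdot}$ for that of $L^2((0,\infty)\times\Omega)$. Let $\A=-\Delta$ with Dirichlet conditions, and put $\|u\|_{-\theta}=\|\A^{-\theta/2}u\|$. We set $t\wedge1=\min(t,1)$.

A \emph{profile} is a $U$-valued function $\hat\rho\in L^2(\Omega)$. A \emph{path} is a $U$-valued function $\rho(x,t)$ such that $\rho-\bar\rho\in C([0,T];L^2)\cap L^2(0,T;H^1_0)$ for all $T<\infty$. We abbreviate $\phi=\rho-\bar\rho$ and $\hat\phi=\hat\rho-\bar\rho$. Equations are understood in the weak sense.

Let $M$ be an upper bound for $|E|$, $|\nabla\mu|$ and $1/\sigma(\bar\rho)$. Unless stated otherwise, the positive constants $C$, $c$, $C_1,\dots$ depend only on $\Omega$, $D$, $\sigma$ and $M$. \emph{The number $M$ is arbitrary}, and the constants never depend on the profile.

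\subsection{Question}

The stationary probability of $\hat\rho$ behaves as $\exp[-L^dI(\hat\rho)]$, where $I(\hat\rho)$ is the least action $\frac14\iint|j-J(\rho)|^2/\sigma(\rho)$ of a process that leads from $\bar\rho$ in the remote past to $\hat\rho$ at time zero \cite{BDGJL,MFT}. For certain exclusion processes this identification is a theorem \cite{BG,Farfan}. We take it as the definition of $I$.

Let $t\ge0$ denote the time \emph{before} the observation, and write $j=J(\rho)+2\sqrt{\sigma}\,\eta$. Then $I(\hat\rho)=\inf\nn{\eta}^2$, the infimum being over paths with
\begin{equation}
\partial_t\rho=\nabla\cdot\big(J(\rho)+2\sqrt{\sigma(\rho)}\,\eta\big),\qquad
\rho(0)=\hat\rho,\qquad \lim_{t\to\infty}\|\phi(t)\|=0 .
\label{eta}
\end{equation}
We define $N=I-F$, where
\[
F(\hat\rho)=\int_\Omega dx\,\big[f(\hat\rho)-f(\bar\rho)-\mu\,(\hat\rho-\bar\rho)\big].
\]
In both cases (i) and (ii), the assumptions give
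\begin{equation}
c\|\hat\phi\|^2\le F(\hat\rho)\le C_F\|\hat\phi\|^2 .
\label{Fbound}
\end{equation}

We next introduce the approximation to $N$. Put $b=E-2X$ and
\[
J^{\rm B}(\rho)=2\sigma(\rho)X-J(\rho)=\nabla\Gamma(\rho)-\sigma(\rho)b .
\]
Let $\rho^0=\bar\rho+\phi^0$ be the path that solves the local parabolic equation
\begin{equation}
\partial_t\rho^0=\nabla\cdot J^{\rm B}(\rho^0),\qquad \rho^0(0)=\hat\rho .
\label{adj}
\end{equation}
Existence for equations of this form is classical, also with a smooth time-dependent drift \cite{LSU,AL}. In case (ii) the solution stays in $[0,1]$ by the comparison principle. Since $J^{\rm B}(\bar\rho)=\bar J$, the profile $\bar\rho$ is a stationary solution. Read in physical time, $\rho^0$ is a process that creates $\hat\rho$ and carries the current $J^{\rm B}$. We define
\begin{equation}
N_0(\hat\rho)=\int_0^\infty dt\,R(\rho^0),\qquad
R(\rho)=-\int_\Omega dx\,\big[X\cdot J^{\rm B}(\rho)-\sigma(\rho)|X|^2\big].
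\label{N0}
\end{equation}
The bracket is the entropy production rate minus its quasi-steady value, that is, the excess entropy production rate of \cite{Sasa}. For $E=0$, $N_0$ is the functional of \cite{Sasa,BD}. Our question is how large $N-N_0$ is when nothing is assumed about the drive.

\section{Variational analysis}\label{var}

\subsection{Fundamental equality}

Let $s=\sigma'/D$. From $\nabla\cdot\bar J=0$ we get $\nabla\cdot X=-s(\bar\rho)X\cdot\nabla\mu$. The bracket in (\ref{N0}) equals $X\cdot(\nabla\Gamma(\rho)-\sigma(\rho)\nabla\mu)$, which vanishes at $\rho=\bar\rho$. An integration by parts therefore gives
\begin{equation}
\begin{split}
R(\rho)&=\int_\Omega dx\,(X\cdot\nabla\mu)\,B(\rho,\bar\rho),\\
B(\rho,\bar\rho)&=\sigma(\rho)-\sigma(\bar\rho)-s(\bar\rho)\big[\Gamma(\rho)-\Gamma(\bar\rho)\big].
\end{split}
\label{RB}
\end{equation}
For $E=0$ this is the form used in \cite{BD}. We have $\partial_\rho B=D(\rho)[s(\rho)-s(\bar\rho)]$. Hence, with
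\[
\kappa=D_+\,\sup_U|s'|\;\sup_\Omega|X\cdot\nabla\mu| ,
\]
any two profiles satisfy
\begin{equation}
|R(\rho)|\le\frac\kappa2\|\phi\|^2,\qquad
|R(\rho)-R(\tilde\rho)|\le\kappa\|\rho-\tilde\rho\|\,\|\tilde\rho-\bar\rho\|+\frac\kappa2\|\rho-\tilde\rho\|^2 .
\label{Rbound}
\end{equation}

The current of a path can also be measured from $J^{\rm B}$ instead of $J$:
\begin{equation}
\partial_t\rho=\nabla\cdot\big(J^{\rm B}(\rho)-2\sqrt{\sigma(\rho)}\,\xi\big).
\label{xi}
\end{equation}
The currents in (\ref{eta}) and (\ref{xi}) coincide if
\[
\eta+\xi=P:=\frac{\nabla\Gamma(\rho)}{\sqrt{\sigma(\rho)}}-\sqrt{\sigma(\rho)}\,\nabla\mu .
\]
We set $P=0$ where $\sigma(\rho)=0$; on that set $\nabla\rho=0$ almost everywhere. The next lemma is the local detailed balance relation on which \cite{Sasa} is based, in a form valid for rough paths.

\begin{lemma}\label{fund}
Suppose that a path solves the equation in (\ref{eta}) or (\ref{xi}), with $\eta$ or $\xi$ square integrable on $(0,T)\times\Omega$. Then $P$ is square integrable there. With $\eta+\xi=P$, the function $F(\rho(t))$ is absolutely continuous and
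\begin{equation}
\|\eta\|^2+\frac{d}{dt}F(\rho)=\|\xi\|^2+R(\rho).
\label{FE}
\end{equation}
\end{lemma}

\begin{proof}
In either case $\partial_t\rho=\nabla\cdot j$, where $j=\pm\nabla\Gamma(\rho)+\sqrt\sigma\,g$ and $g$ is square integrable. Define $F_n$ like $F$, with $f''$ replaced by $f_n''=D/(\sigma+1/n)$. Then $p_n=f_n'(\rho)-f_n'(\bar\rho)$ belongs to $L^2(0,T;H_0^1)$. The usual chain rule gives $dF_n/dt=-\int j\cdot\nabla p_n$.

Put $Y_n^2=\int_0^T\!\int|\nabla\Gamma(\rho)|^2/(\sigma+1/n)$. We have $0\le F_n\le F$, and $\nabla f_n'(\bar\rho)$ is bounded uniformly in $n$. Integrating the chain rule in time therefore gives $Y_n^2\le C(1+Y_n)$, with $C$ depending on the path but not on $n$. Thus $P$ is square integrable, and dominated convergence yields $dF/dt=-\int(j/\sqrt\sigma)\cdot P$. Finally, $j/\sqrt\sigma=-P+\sqrt\sigma X+2\eta$ and $R=-\int\sqrt\sigma X\cdot P$. Hence $dF/dt=\|P-\eta\|^2-\|\eta\|^2+R$.
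\end{proof}

\subsection{Stability of the relaxation}

Equation (\ref{xi}), and equation (\ref{eta}) read in physical time, both have the form
\begin{equation}
\partial_t\rho=\nabla\cdot\big(\nabla\Gamma(\rho)-\sigma(\rho)v-m\big),
\label{gen}
\end{equation}
with $v=b$ and $v=E$ respectively. We need estimates for (\ref{gen}) that hold however large $v$ is.

\begin{lemma}\label{stab}
Let $\rho$ solve (\ref{gen}), and let $\tilde\rho$ solve it with $m=0$. Put $\zeta=\rho-\tilde\rho$ and $y=\|\zeta\|_{-1}$.
\begin{itemize}
\item[(a)] For $T<\infty$, $\ \sup_{t\le T}y^2+\int_0^T\|\zeta\|^2dt\le C_T\big(y(0)+\int_0^T\|m\|dt\big)^2$.
\item[(b)] $\int_0^T\|\zeta\|^2dt\le C\big(y(0)^2+\int_0^T\|m\|^2dt\big)$, with $C$ independent of $T$. If $m=0$, then $y(t)\le Ce^{-ct}y(0)$.
\item[(c)] If $\zeta(0)=0$, then $\int_0^\infty\|\zeta\|^2\,dt/(t\wedge1)\le C\nn{m}^2$.
\end{itemize}
\end{lemma}

\begin{proof}
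Write $\Gamma(\rho)-\Gamma(\tilde\rho)=a\zeta$ and $[\sigma(\rho)-\sigma(\tilde\rho)]v=\beta\zeta$. Then $D_-\le a\le D_+$, $|\beta|\le K:=\sup|\sigma'|\sup|v|$, $a\zeta\in H_0^1$, and
\begin{equation}
\partial_t\zeta=\Delta(a\zeta)-\nabla\cdot(\beta\zeta+m).
\label{lin}
\end{equation}
Testing with $\A^{-1}\zeta$ gives
\begin{equation}
\tfrac12(y^2)'=-\int a\zeta^2+\int(\beta\zeta+m)\cdot\nabla\A^{-1}\zeta .
\label{enid}
\end{equation}
With $K_1=K^2/D_-$, it follows that
\begin{equation}
(y^2)'+D_-\|\zeta\|^2\le K_1y^2+2\|m\|y .
\label{en}
\end{equation}
Gronwall's inequality gives (a).

For (b), suppose first that $m=0$. We use a weighted version of the standard $L^1$ contraction argument \cite{Otto}. Let $\lambda=(K+1)/D_-$ and $\Phi=C-e^{\lambda x_1}$, with $C$ so large that $\Phi\ge1$. Then
\[
a\Delta\Phi+\beta\cdot\nabla\Phi\le-\lambda e^{\lambda x_1}\le-c\,\Phi .
\]
Test (\ref{lin}) with $\Phi S_\nu(\zeta)$, where $S_\nu(z)=\max(-1,\min(1,z/\nu))$. The flux is $\nabla(a\zeta)-\beta\zeta=D(\rho)\nabla\zeta+Q$, with $|Q|\le C|\zeta|(1+|\nabla\tilde\rho|)$. The term in which the gradient falls on $S_\nu(\zeta)$ is thus at most
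\[
\int\Phi\,S_\nu'(\zeta)\frac{|Q|^2}{4D_-}\le C\nu\int(1+|\nabla\tilde\rho|)^2 .
\]
Letting $\nu\to0$, and using $a|\zeta|\in H_0^1$, we obtain
\[
\frac d{dt}\int\Phi|\zeta|\le\int|\zeta|\,(a\Delta\Phi+\beta\cdot\nabla\Phi)\le-c\int\Phi|\zeta| .
\]
By (a), there is $t_0\le1$ with $\|\zeta(t_0)\|\le Cy(0)$. Hence $\|\zeta(t)\|_{L^1}\le Ce^{-ct}y(0)$ for $t\ge1$. The eigenfunctions of $\A$ are bounded, so separating finitely many modes gives $K_1y^2\le\frac12D_-\|\zeta\|^2+C\|\zeta\|_{L^1}^2$. We insert this in (\ref{en}) and use $y\le C\|\zeta\|$. This gives $y(t)\le Ce^{-ct}y(0)$.

For general $m$, choose $T_0$ so that $Ce^{-cT_0}\le1/2$ in the last estimate. On the interval $[nT_0,(n+1)T_0]$, compare $\rho$ by (a) with the solution for $m=0$ that starts from $\rho(nT_0)$. Compare that solution in turn with $\tilde\rho$. We find
\[
y((n+1)T_0)\le\tfrac12y(nT_0)+C\Big(\int_{nT_0}^{(n+1)T_0}\|m\|^2dt\Big)^{1/2}.
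\]
Thus $\sum_ny(nT_0)^2$ is bounded by the right-hand side of (b). Applying (a) on each interval proves (b).

For (c), let $w=y^2/(t+\nu)$. By (\ref{en}),
\[
w'+\frac{D_-\|\zeta\|^2}{t+\nu}\le K_1w+\frac{2\|m\|y}{t+\nu}-\frac{y^2}{(t+\nu)^2}\le K_1w+\|m\|^2 .
\]
Since $w(0)=0$, Gronwall's inequality and the limit $\nu\to0$ bound the integral over $(0,1)$. The rest is bounded by (b).
\end{proof}

\subsection{Minimization problem}

Consider a path that satisfies (\ref{eta}) with $\nn\eta<\infty$. Apply Lemma \ref{stab}(b) in physical time, with $v=E$ and $\tilde\rho=\bar\rho$, and send the initial time to the remote past. We obtain
\begin{equation}
\int_t^\infty\|\phi\|^2dt'\le C_1\int_t^\infty\|\eta\|^2dt'\qquad(t\ge0).
\label{C1}
\end{equation}
Thus $R(\rho)$ is integrable. By (\ref{FE}), $\nn\xi<\infty$ and $\nn\eta^2=F(\hat\rho)+\Sigma$, where
\[
\Sigma=\nn\xi^2+\int_0^\infty dt\,R(\rho).
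\]
Conversely, let a path solve (\ref{xi}) with $\nn\xi<\infty$. Lemma \ref{stab}(b) with $v=b$ gives $\nn\phi<\infty$. Then (\ref{FE}) shows that $\nn\eta<\infty$ and that $F(\rho(t))$ has a limit. By (\ref{Fbound}), this limit is zero and $\|\phi(t)\|\to0$. We conclude that
\begin{equation}
N(\hat\rho)=\inf\big\{\Sigma:\ \rho\text{ solves (\ref{xi})},\ \rho(0)=\hat\rho,\ \nn\xi<\infty\big\}.
\label{min}
\end{equation}
This is a rigorous form of the minimization problem of \cite{Sasa}. The choice $\xi=0$ gives $\rho=\rho^0$ and $\Sigma=N_0$. In particular $N\le N_0$.

For any path in (\ref{min}), Lemma \ref{stab}(c) gives
\begin{equation}
\int_0^\infty\frac{\|\rho-\rho^0\|^2}{t\wedge1}\,dt\le C_2\nn\xi^2 .
\label{C2}
\end{equation}

\section{Perturbation theory}\label{per}

\subsection{Idea}

We need a lower bound on $\Sigma$ for all paths. The difficulty is that $R$ has no definite sign. At strong drive it can be large enough to compete with $\|\xi\|^2$.

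Each side of (\ref{FE}) is useful in a different range of times. At short times, (\ref{C2}) shows that the control $\xi$ has not yet moved the density much, so $R$ cannot gain what $\|\xi\|^2$ costs. At long times the original action $\|\eta\|^2$ is better, because it is positive and controls $\phi$ by (\ref{C1}). We shall pass from one description to the other. The passage has a cost, which we make small by spreading it over many time scales.

The error will be measured by
\[
W(\hat\rho)=\int_0^\infty dt\,(t\wedge1)\,\|\phi^0(t)\|^2 .
\]
By (\ref{Rbound}), $|N_0|\le\frac\kappa2\nn{\phi^0}^2$. The ratio $W/\nn{\phi^0}^2$ is the mean lifetime of the fluctuation, cut off at the macroscopic diffusion time.

\begin{theorem}\label{main}
For every drive and every profile $\hat\rho$,
\begin{equation}
0\le N_0(\hat\rho)-N(\hat\rho)\le C\kappa^2\,W(\hat\rho).
\label{m1}
\end{equation}
Every path with $\Sigma\le N_0$, and hence every optimal path, satisfies
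\begin{equation}
\nn\xi^2+\int_0^\infty\frac{\|\rho-\rho^0\|^2}{t\wedge1}\,dt\le C\kappa^2\,W(\hat\rho).
\label{m2}
\end{equation}
Moreover, for $0\le\gamma<\gamma_*:=2D_-/(D_++D_-)$,
\begin{equation}
|N_0(\hat\rho)|\le C\kappa\|\hat\phi\|_{-1}^2,\qquad
W(\hat\rho)\le C_\gamma\|\hat\phi\|_{-1-\gamma}^2 .
\label{m3}
\end{equation}
\end{theorem}

\subsection{Estimate of the error}

\begin{proof}[Proof of (\ref{m1}) and (\ref{m2})]
Take any path in (\ref{min}), and put $Z=\nn\xi$ and $\zeta=\rho-\rho^0$. By (\ref{C2}), it suffices to show that
\begin{equation}
\Sigma-N_0\ge cZ^2-C\kappa^2W .
\label{coer}
\end{equation}
From (\ref{Rbound}), (\ref{C2}) and the Cauchy--Schwarz inequality we have, for $0<T\le\infty$,
\begin{equation}
\int_0^T|R(\rho)-R(\rho^0)|\,dt\le\kappa Z\sqrt{C_2W}+\frac\kappa2(T\wedge1)\,C_2Z^2 .
\label{dR}
\end{equation}
If $\kappa C_2\le1$, we take $T=\infty$ and obtain $\Sigma-N_0\ge Z^2/4-\kappa^2C_2W$.

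Suppose now that $\kappa C_2>1$. Set
\[
\alpha=\frac1{1+\kappa C_1/2},\qquad t_2=\frac\alpha{2\kappa C_2}<\frac12,\qquad
\ell=\frac{8C_FC_2}\alpha,\qquad t_1=e^{-\ell}t_2 .
\]
Let $\omega(t)$ equal $1$ on $[0,t_1]$ and $\alpha$ on $[t_2,\infty)$, and let it be affine in $\log t$ in between. Then $|\omega'|\le1/(\ell t)$. We multiply (\ref{FE}) by $1-\omega$ and integrate by parts in time. The boundary terms vanish, because $\omega(0)=1$ and $F(\rho(t))\to0$. The result is
\[
\Sigma=\int_0^\infty dt\,\big[\omega\|\xi\|^2+(1-\omega)\|\eta\|^2+\omega R(\rho)+\omega'F(\rho)\big].
\]
We split $\Sigma-N_0$ into the following five terms:
\begin{align*}
\int_0^\infty\omega\|\xi\|^2dt&\ge\alpha Z^2,\\
\int_0^\infty(1-\omega)\|\eta\|^2dt+\alpha\int_{t_2}^\infty R(\rho)\,dt&\ge0,\\
\int_0^{t_2}\omega\,[R(\rho)-R(\rho^0)]\,dt&\ge-\kappa Z\sqrt{C_2W}-\frac\alpha4Z^2,\\
\int_{t_1}^{t_2}\omega'F(\rho)\,dt&\ge-\frac\alpha4Z^2-\frac{2C_F}{\ell\,t_1^2}W,\\
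-\int_{t_1}^{t_2}(1-\omega)R(\rho^0)\,dt-\int_{t_2}^\infty R(\rho^0)\,dt&\ge-\frac\kappa{2t_1}W .
\end{align*}
The second bound follows from (\ref{Rbound}) and (\ref{C1}), since $\alpha\kappa C_1/2=1-\alpha$. The third is (\ref{dR}) with $T=t_2$. The fourth follows from $F(\rho)\le2C_F(\|\zeta\|^2+\|\phi^0\|^2)$ and (\ref{C2}). The fifth follows from (\ref{Rbound}).

Adding the five bounds gives $\Sigma-N_0\ge\frac\alpha4Z^2-CW$. Since $1<C_2^2\kappa^2$, this is (\ref{coer}).
\end{proof}

\begin{proof}[Proof of (\ref{m3})]
The bound on $N_0$ follows from (\ref{Rbound}) and Lemma \ref{stab}(b). For $W$, choose $t_0\in[1/2,1]$ such that $\|\phi^0(t_0)\|^2\le2\int_{1/2}^1\|\phi^0\|^2dt$. Lemma \ref{stab}(b), applied from time $t_0$, gives
\[
W\le C[\phi^0]^2,\qquad\text{where}\quad[u]^2:=\int_0^1t^\gamma\|u\|^2dt .
\]
We bound $[\phi^0]$ by maximal regularity with a power weight in time, as in \cite{PS,AA}. We give the argument because the value of the constant matters.

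The function $\phi^0$ solves (\ref{lin}) with $m=0$. Let $\bar a=(D_++D_-)/2$, so that $|a-\bar a|\le(1-\gamma_*)\bar a$. For $\Lambda>0$, the function $u=e^{-\bar a\Lambda t}\phi^0$ satisfies
\[
\partial_tu=-(\A+\Lambda)(\bar au+g),\qquad
g=(\A+\Lambda)^{-1}\big(\A((a-\bar a)u)+\nabla\cdot(\beta u)\big),
\]
and $\|g\|\le\big((1-\gamma_*)\bar a+K\Lambda^{-1/2}\big)\|u\|$.

Put $u_0=e^{-t\bar a(\A+\Lambda)}\hat\phi$ and $h=u-u_0$. Along an eigenfunction of $\A+\Lambda$ with eigenvalue $\lambda_n$, we have $h_n'+\bar a\lambda_nh_n=-\lambda_ng_n$ and $h_n(0)=0$. In particular $|h_n(t)|\le\lambda_n\int_0^t|g_n|$. Multiplying the equation by $t^\gamma h_n/\lambda_n$ and integrating, we get
\[
\bar a\int_0^1t^\gamma h_n^2\,dt\le\int_0^1t^\gamma|h_n|\Big(|g_n|+\frac\gamma{2t}\int_0^t|g_n|\Big)dt .
\]
By Hardy's inequality, the averaging operator $g\mapsto t^{-1}\int_0^tg$ has norm at most $2/(1-\gamma)$ on $L^2(t^\gamma dt)$. Hence $\bar a[h]\le[g]/(1-\gamma)$, and
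\[
[u]\le[u_0]+\frac{1-\gamma_*+K/(\bar a\sqrt\Lambda)}{1-\gamma}\,[u].
\]
Since $\gamma<\gamma_*$, the fraction is smaller than $1$ for large $\Lambda$. Finally, $[u_0]\le C\|\hat\phi\|_{-1-\gamma}$ by expansion in eigenfunctions.
\end{proof}

\subsection{Fluctuations of short wavelength}

In this subsection the drive is fixed and arbitrary, and $0<\gamma<\gamma_*$. We first check that $\|\hat\phi\|_{-1}^2$ is the true size of $N$, so that Theorem \ref{main} bounds a relative error.

\begin{corollary}\label{size}
One always has $|N(\hat\rho)|\le C\kappa\|\hat\phi\|_{-1}^2$. Suppose that $(X\cdot\nabla\mu)(x)\,s'(\rho)$ has one sign and is bounded away from zero on $\Omega\times U$. Then $N$ and $N_0$ have that sign, and for all $\hat\rho\ne\bar\rho$
\[
c\|\hat\phi\|_{-1}^2\le|N(\hat\rho)|\le C\|\hat\phi\|_{-1}^2,\qquad
\Big|\frac{N(\hat\rho)}{N_0(\hat\rho)}-1\Big|\le C\,\frac{\|\hat\phi\|_{-1-\gamma}^2}{\|\hat\phi\|_{-1}^2}.
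\]
Here the constants also depend on $\gamma$ and on the distance from zero.
\end{corollary}

\begin{proof}
The first statement follows from (\ref{m1}) and (\ref{m3}). Next, integrating (\ref{enid}) over $(0,\infty)$ with $\tilde\rho=\bar\rho$ gives $\|\hat\phi\|_{-1}^2\le C(\nn\phi^2+\nn\xi^2)$ for every path in (\ref{min}). If the sign is positive, then $R\ge c\|\phi\|^2$, so $N_0\ge N\ge c\|\hat\phi\|_{-1}^2$. If it is negative, then $R\le-c\|\phi\|^2$, so $N\le N_0\le-c\|\hat\phi\|_{-1}^2$. The bound on the ratio follows from Theorem \ref{main}.
\end{proof}

The sign condition holds, for example, for the symmetric exclusion process in any dimension, if $E=0$ and $\nabla\bar\rho$ does not vanish on $\overline\Omega$. Indeed, in that case $s'=-2$ and $X\cdot\nabla\mu=-|\nabla\mu|^2$.

The next statement concerns fluctuations confined to a small region. Their shape and amplitude are arbitrary.

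\begin{corollary}\label{local}
Let $d\ge2$. As $\delta\to0$,
\[
N(\hat\rho)=N_0(\hat\rho)+o\big(\|\hat\phi\|_{-1}^2\big),
\]
uniformly over all profiles for which $\hat\phi$ is supported in a ball of radius $\delta$.
\end{corollary}

\begin{proof}
Take nonzero $\hat\phi_n$ whose supports shrink to a point $x_0\in\overline\Omega$. Any weak limit of $\hat\phi_n/\|\hat\phi_n\|_{-1}$ in $H^{-1}$ vanishes on $C_c^\infty(\Omega\setminus\{x_0\})$. For $d\ge2$ this set is dense in $H_0^1$, so the limit is zero. Since $\A^{-\gamma/2}$ is compact, $\|\hat\phi_n\|_{-1-\gamma}/\|\hat\phi_n\|_{-1}\to0$. Now apply Theorem \ref{main}.
\end{proof}

For oscillating profiles, $N$ can be computed explicitly. Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Let $g(x,z)$ be smooth on $\Omega\times\mathbb T^d$, with compact support in $x$ and zero mean in $z$, and let $\bar\rho(x)+g(x,z)\in U$. For each $x$, let $G(x,z,\tau)$ be the \emph{undriven} relaxation on the torus:
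\[
\partial_\tau G=\Delta_z\Gamma(\bar\rho(x)+G),\qquad G(x,z,0)=g(x,z).
\]

\begin{theorem}\label{osc}
Let $\hat\rho_k(x)=\bar\rho(x)+g(x,kx)$. At every drive, as $k\to\infty$, we have $N(\hat\rho_k)=N_0(\hat\rho_k)+O(k^{-4})$ and
\begin{equation}
N(\hat\rho_k)=\frac1{k^2}\int_\Omega dx\,(X\cdot\nabla\mu)\int_0^\infty d\tau\int_{\mathbb T^d}dz\,B(\bar\rho+G,\bar\rho)+O(k^{-3}).
\label{cell}
\end{equation}
\end{theorem}

\begin{proof}
Constants may now depend on $g$ and $\bar\rho$. The function $G$ and its $x$-derivatives have zero mean in $z$. Energy estimates and standard parabolic regularity \cite{LSU} show that $G$ and its derivatives up to second order are bounded by $Ce^{-c\tau}$. Also, $G=0$ for $x$ near $\partial\Omega$.

Let $\Theta=\Gamma(\bar\rho+G)-\Gamma(\bar\rho)$, and let braces denote evaluation at $(x,z,\tau)=(x,kx,k^2t)$. Then
\[
\Delta\{\Theta\}=k^2\{\Delta_z\Theta\}+2\nabla\cdot\{\nabla_x\Theta\}-\{\Delta_x\Theta\}.
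\]
Therefore the path $\rho^{\rm a}=\bar\rho+\{G\}$ solves (\ref{gen}) with $v=b$ and
\[
m=2\{\nabla_x\Theta\}+\nabla\A^{-1}\{\Delta_x\Theta\}-[\sigma(\rho^{\rm a})-\sigma(\bar\rho)]\,b,\qquad
\|m(t)\|\le Ce^{-ck^2t}.
\]
It has the same initial value as $\rho^0$. Lemma \ref{stab}(a) on $[0,1]$ and Lemma \ref{stab}(b) on $[1,\infty)$ give $\nn{\rho^{\rm a}-\rho^0}\le Ck^{-2}$. Since $\|\{G\}\|\le Ce^{-ck^2t}$, we get $W\le Ck^{-4}$. The first claim follows from (\ref{m1}).

By (\ref{Rbound}), $N_0=\int_0^\infty R(\rho^{\rm a})\,dt+O(k^{-3})$. This integral equals $k^{-2}\int_\Omega H(x,kx)\,dx$, where
\[
H(x,z)=(X\cdot\nabla\mu)\int_0^\infty B(\bar\rho+G,\bar\rho)\,d\tau .
\]
The function $H$ is $C^1$, periodic in $z$ and compactly supported in $x$. Averaging over $z$ therefore changes its integral by $O(k^{-1})$, which proves (\ref{cell}).
\end{proof}

Formula (\ref{cell}) is fully non-linear in the amplitude $g$. For $E=0$ its prefactor is $X\cdot\nabla\mu=-|\bar J|^2/\sigma(\bar\rho)^2$. The local current thus enters exactly quadratically, however large it is.

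For the symmetric exclusion process, $B(\bar\rho+G,\bar\rho)=-G^2$, and (\ref{cell}) with $E=0$ becomes
\[
N(\hat\rho_k)=\frac1{2k^2}\int_\Omega dx\,\frac{|\bar J|^2}{\sigma(\bar\rho)^2}\,\|g(x,\cdot)\|_{H^{-1}(\mathbb T^d)}^2+O(k^{-3})
\]
in every dimension. For $d=1$, the same leading term is obtained by expanding the exact formula of \cite{DLS} in its auxiliary profile.

\subsection{Small currents}

We finally return to the setting of \cite{Sasa,BD}. Let $E=0$ and $\Gamma(\bar\rho)=\Gamma(\rho_*)+\ep\Psi$, where $\rho_*$ is an interior point of $U$ and $\Psi$ is harmonic and smooth on $\overline\Omega$. Then $\bar J=-\ep\nabla\Psi$ and $\kappa=O(\ep^2)$. Theorem \ref{main} gives $N=N_0+O(\ep^4)$, uniformly on $H^{-1}$-bounded sets of profiles. This proves Claim 3.1 of \cite{BD} under our assumptions. We now determine the next term.

Fix $\hat\rho$. Let $r$ solve $\partial_tr=\Delta\Gamma(r)$ with $r(0)=\hat\rho$ and $r=\rho_*$ on $\partial\Omega$. Let $\psi$ vanish on $\partial\Omega$ and as $t\to\infty$, and let it solve
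\begin{equation}
-\partial_t\psi=D(r)\Delta\psi+q,\qquad
q=-\frac{|\nabla\Psi|^2}{\sigma(\rho_*)^2}\,D(r)\,[s(r)-s(\rho_*)] .
\label{psi}
\end{equation}
Multiplication by $\Delta\psi$ gives $D_-\nn{\Delta\psi}\le\nn q$. By the method of continuity, there is a unique solution with $\psi\in L^2(0,\infty;H^2\cap H_0^1)$ and $\nn{\partial_t\psi}<\infty$. Up to normalization, $\ep^2\psi$ is the leading order of the correction to the conjugate field that appears in \cite{Sasa,BD}.

\begin{theorem}\label{four}
For every profile $\hat\rho$, as $\ep\to0$,
\[
N(\hat\rho)=N_0(\hat\rho)-\ep^4\int_0^\infty dt\int_\Omega dx\,\sigma(r)|\nabla\psi|^2+o(\ep^4).
\]
\end{theorem}

\begin{proof}
We have $\Gamma(\rho^0)-\Gamma(r)-\ep\Psi\in H_0^1$ and $|b|\le C\ep$. The computation (\ref{enid}) therefore gives
\[
\frac12\frac d{dt}\|\rho^0-r\|_{-1}^2\le-D_-\|\rho^0-r\|^2+C\ep\|\rho^0-r\| .
\]
Hence $\rho^0\to r$ in $L^2$ on bounded time intervals. By Lemma \ref{stab}(b), $\phi^0$ and $r-\rho_*$ have exponentially small tails, uniformly in $\ep$. Thus $\nn{\phi^0-(r-\rho_*)}\to0$, and
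\[
q_\ep:=\ep^{-2}(X\cdot\nabla\mu)\,\partial_\rho B(\rho^0,\bar\rho)\quad\text{satisfies}\quad\nn{q_\ep-q}\to0 .
\]

Consider any family of paths in (\ref{min}) with $\nn\xi=O(\ep^2)$. By (\ref{C2}), $\zeta=\rho-\rho^0$ satisfies $\nn\zeta=O(\ep^2)$. Taylor's formula in (\ref{RB}) gives
\[
\Sigma-N_0=\nn\xi^2+\ep^2\iint q\zeta+o(\ep^4).
\]
Testing (\ref{lin}) with $\psi$, and using $\zeta(0)=0$, we find
\[
\iint q\zeta=\iint\big[(a-D(r))\,\zeta\,\Delta\psi+\zeta\,\beta\cdot\nabla\psi+2\sqrt{\sigma(\rho)}\,\xi\cdot\nabla\psi\big].
\]
Here $|\beta|\le C\ep$. The functions $a-D(r)$ and $\sqrt{\sigma(\rho)}-\sqrt{\sigma(r)}$ are bounded, and they tend to zero in measure on bounded time intervals. By dominated convergence, their products with $\Delta\psi$ and $\nabla\psi$ tend to zero in the norm $\nn\cdot$. Therefore
\begin{equation}
\Sigma-N_0=\nn{\xi+\ep^2\sqrt{\sigma(r)}\,\nabla\psi}^2-\ep^4\nn{\sqrt{\sigma(r)}\,\nabla\psi}^2+o(\ep^4).
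\label{sq}
\end{equation}
By (\ref{m2}), all paths with $\Sigma\le N_0$ have $\nn\xi=O(\ep^2)$. So (\ref{sq}) gives the lower bound on $N$.

For the upper bound, let $w(x,t)$ be a smooth vector field with compact support. Solve (\ref{adj}) with $b$ replaced by $b-2\ep^2w$. This path has $\xi=-\ep^2\sqrt{\sigma(\rho)}\,w$. The first term in (\ref{sq}) is then $\ep^4\nn{\sqrt{\sigma(r)}(w-\nabla\psi)}^2+o(\ep^4)$, and $w$ can be taken arbitrarily close to $\nabla\psi$.
\end{proof}

By the strong maximum principle, $\sigma(r)>0$ for $t>0$. The coefficient of $\ep^4$ is thus nonzero unless $q\equiv0$. In particular, the power $\kappa^2$ in Theorem \ref{main} cannot be improved.

\section{Concluding remarks}\label{rem}

We have shown that the excess entropy expression for $N$ is not tied to the neighbourhood of equilibrium. The parameter that controls its accuracy is the product of $\kappa$ and the lifetime of the fluctuation. By (\ref{m2}), the same parameter controls the distance between the most probable process and the solution of the local equation (\ref{adj}). The proofs compare the action of all paths, so they do not require $I$ to be differentiable or the minimizer to be unique.

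The factor $\kappa$ can be small in other ways. It vanishes when $\sigma'/D$ is constant, and we recover the known locality of $I$ for such systems \cite{MFT,SS}. If $E$ is fixed and $\nabla\mu=O(\ep)$, which is the regime of \cite{SS}, then $\kappa=O(\ep)$ and the error of $N_0$ is $O(\ep^2)$.

Both \cite{Sasa} and \cite{BD} ask whether $N$ has an additivity property for general transport coefficients. Formula (\ref{cell}) gives one at short wavelengths. Although $N$ is non-local, its leading term is the integral of a density that depends only on the local steady state and on the local shape of the oscillation.

Our results have three limitations. First, at strong drive Theorem \ref{main} gives only an upper bound and an order of magnitude for fluctuations as large as the system, and our constants may grow rapidly with $M$. Second, we have assumed that $\sigma$ is bounded, which excludes the heat conduction model treated in \cite{BGL}. Third, Lemma \ref{stab} uses that there is a single conserved density with a scalar diffusivity. The interpolation between the two sides of (\ref{FE}) does not use this structure, and it may be useful for other systems in which (\ref{C1}) and (\ref{C2}) can be established.

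\end{document}
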